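\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{\Large A single induction for the Ramsey numbers\\
of 3-uniform loose paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Omidi and Shahsiah [J. Combin. Theory Ser. A 121 (2014), 64--73] found the
2-color Ramsey number of every pair of 3-uniform loose paths or cycles with at
least three edges each. We give a short, self-contained proof of their full
result. If $\cL_p$ denotes the loose cycle or path on $p$ vertices, then their
four formulas say that $R(\cL_p,\cL_q)=p+\lfloor\frac{q-2}{4}\rfloor$ for
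$p\ge q\ge 6$. We prove this by one induction, which treats paths and cycles
together and needs no small Ramsey numbers as input.
\end{abstract}

\section{\normalsize Introduction}

All hypergraphs in this paper are 3-uniform, and $xyz$ stands for the edge
$\{x,y,z\}$. For $p\ge 3$, let $\cL_p$ have vertices $v_1,\ldots,v_p$ and edges
\[
e_i=v_{2i-1}v_{2i}v_{2i+1},\qquad 1\le i\le\lfloor p/2\rfloor,
\]
with subscripts read modulo $p$. Then $\cL_{2n}$ is the \emph{loose cycle}
$\cC^3_n$ and $\cL_{2n+1}$ is the \emph{loose path} $\cP^3_n$, both of
\emph{length} $n$. We usually omit the word ``loose''. Observe that $\cC^3_2$
consists of two edges with two common vertices. For $x\ne y$, a path goes
\emph{from $x$ to $y$} if $x$ lies in its first edge only and $y$ lies in its
last edge only. Two paths from $x$ to $y$ with no other common vertex form a
cycle. The \emph{Ramsey number} $R(\mathcal F,\mathcal G)$ is the least $N$ for
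which the complete hypergraph $\cK^3_N$, however its edges are colored red and
blue, has a red $\mathcal F$ or a blue $\mathcal G$.

For graphs, the Ramsey number of two paths goes back to Gerencs\'er and
Gy\'arf\'as \cite{GG}. Haxell et al.\ \cite{H} used the regularity method to
show that $R(\cC^3_n,\cC^3_n)=(\frac52+o(1))n$, and Gy\'arf\'as, S\'ark\"ozy
and Szemer\'edi \cite{GSS} found the asymptotics in every uniformity.
Gy\'arf\'as and Raeisi \cite{GR} computed the diagonal values for lengths three
and four and proposed a general formula. After a partial result for paths in
\cite{MORS}, Omidi and Shahsiah settled the 3-uniform problem.

\begin{theorem}[\cite{OS1}]\label{OS}
If $n\ge m\ge 3$, then
\[
R(\cP^3_n,\cP^3_m)=R(\cP^3_n,\cC^3_m)=R(\cC^3_n,\cC^3_m)+1
=2n+\Big\lfloor\frac{m+1}{2}\Big\rfloor .
\]
If $n>m\ge 3$, then $R(\cP^3_m,\cC^3_n)=2n+\lfloor\frac{m-1}{2}\rfloor$.
\end{theorem}

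The same authors later gave a shorter proof of the first three formulas
\cite[Section 2]{OS2}, which is the simplest earlier proof that we know. It
takes $R(\cC^3_3,\cC^3_3)$, $R(\cC^3_4,\cC^3_4)$ and a lemma passing from
cycles to paths from \cite{GR}. It also needs separate arguments for
$R(\cC^3_4,\cC^3_3)$ and for $m\le4$.

Here we prove the whole of Theorem \ref{OS}, using no earlier result, in the
form
\begin{equation}\label{main}
R(\cL_p,\cL_q)=p+h(q)-1\quad\text{for }p\ge q\ge 6,
\qquad\text{where }h(q)=\Big\lfloor\frac{q+2}{4}\Big\rfloor .
\end{equation}
If $\cL_q$ has $m$ edges, then $h(q)=\lceil m/2\rceil$. So the four formulas
are the cases $(p,q)=(2n+1,2m+1)$, $(2n+1,2m)$, $(2n,2m)$ and $(2n,2m+1)$ of
\eqref{main}.

The underlying plan is due to Omidi and Shahsiah: a red cycle that cannot be
lengthened yields blue paths of length two, and these are strung together. Our
Lemma \ref{bridges} is a pared-down form of \cite[Lemma 2.3]{OS2}, and the idea
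of handing an unused vertex on to the next step comes from there. The
situation of Lemma \ref{pairs} and the edges that close our blue cycles also
occur in \cite{OS1,OS2}. The simplification comes from three changes.
\begin{itemize}
\item The induction is on numbers of vertices. One step then serves all four
formulas, on and off the diagonal.
\item We first reserve disjoint sets for the short blue paths, and then choose
all their ends by one count. In \cite{OS1,OS2} a blue path is grown until the
process stops, and the proof branches on how many vertices are left over.
Both the process and the branching disappear.
\item The step applies to all lengths, even to a red cycle with two edges. The
small Ramsey numbers on which the earlier proofs rest become consequences.
\end{itemize}

Section 2 contains two lemmas that produce blue paths. In Section 3 we combine
them and prove \eqref{main}.

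\medskip
\noindent\textbf{Note.} The lower bound in \eqref{main} comes from the usual
coloring \cite{GR,OS1}. Take disjoint sets $A$ and $B$ of sizes $p-1$ and
$h(q)-1$. Make the edges inside $A$ red and the edges meeting $B$ blue. The set
$A$ is too small for a red $\cL_p$. A vertex lies in at most two edges of a
path or cycle, so a blue one has at most $2h(q)-2<\lfloor q/2\rfloor$ edges.
Thus only the upper bound remains. From now on, $\cH$ is a complete hypergraph
whose edges are colored red and blue.

\section{\normalsize Preliminaries}

The first lemma is a direct embedding.

\begin{lemma}\label{pairs}
Let $q\ge 6$ and $h=h(q)$. Let $v_1,\ldots,v_{q-h}$ be distinct vertices of
$\cH$, and let $W$ be a set of at least $h$ other vertices. If $v_iv_{i+1}w$ is
blue whenever $1\le i<q-h$ and $w\in W$, then $\cH$ contains a blue $\cL_q$.
\end{lemma}

\begin{proof}
Call the vertices of $\cL_q$, in their natural order, $u_1,\ldots,u_q$, and
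let $m$ be its length. Mark the common vertex of the first and second edges,
that of the third and fourth edges, and so on. If $m$ is odd, mark $u_{2m}$
too. Then $h$ vertices are marked, exactly one in each edge. Delete the marked
vertices from the list $u_3,u_4,\ldots,u_q,u_1,u_2$. In what remains, the two
unmarked vertices of each edge are consecutive. Map this list in order onto
$v_1,\ldots,v_{q-h}$, and map the marked vertices injectively into $W$.
\end{proof}

Let $\cC$ be a red cycle in $\cH$ and suppose that
$W=V(\cH)\setminus V(\cC)$ is nonempty. Call $S\subseteq V(\cC)$ a
\emph{bridge} if there is a vertex $z\in W$, its \emph{exception}, with the
following property: for all distinct $x,y\in W\setminus\{z\}$, some blue path
of length two from $x$ to $y$ has its other three vertices in $S$.

\begin{lemma}\label{bridges}
Let $\cC=e_1\ldots e_\ell$ be a red cycle on $v_1,\ldots,v_{2\ell}$, let
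$W=V(\cH)\setminus V(\cC)$ be nonempty, and suppose that $\cH$ has no red
$\cC^3_{\ell+1}$. If $0\le 2t<\ell$, then there are disjoint bridges
$S_1,\ldots,S_t\subseteq\{v_1,\ldots,v_{4t+1}\}$ whose union misses $v_{4t}$ or
$v_{4t+1}$.
\end{lemma}

\begin{proof}
There is nothing to prove for $t=0$. Let $t\ge1$ and take
$S_1,\ldots,S_{t-1}$ by induction. Choose $a\in\{v_{4t-4},v_{4t-3}\}$ outside
these bridges, with $a=v_1$ if $t=1$, and put
\[
(b,c,d,f)=(v_{4t-2},v_{4t-1},v_{4t},v_{4t+1}).
\]
It suffices to find a bridge $S_t\subseteq\{a,b,c,d,f\}$ that misses $d$ or
$f$.

Removing $e_{2t-1}$ from $\cC$ leaves a red path that avoids $b$ and goes from
either of $c,d$ to $a$. Removing $e_{2t}$ as well leaves a red path that avoids
$b,c,d$ and goes from $f$ to $a$. Hence, for distinct $x,z\in W$, each of the
paths
\[
(azb,\ bxc),\qquad (azb,\ bxd),\qquad (adx,\ xcb,\ bzf)
\]
has a blue edge, since otherwise it would complete a red $\cC^3_{\ell+1}$.

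If $abz$ is red for some $z\in W$, then the first two paths show that
$(xcb,\ bdy)$ is blue for all distinct $x,y\in W\setminus\{z\}$. Take
$S_t=\{b,c,d\}$.

So assume that $aby$ is blue for all $y\in W$. If $bfz$ is red for some
$z\in W$, then the third path shows that $(xda,\ aby)$ or $(xcb,\ bay)$ is blue
for all distinct $x,y\in W\setminus\{z\}$. Take $S_t=\{a,b,c,d\}$. If there is
no such $z$, then $(xab,\ bfy)$ is blue for all distinct $x,y\in W$. Take
$S_t=\{a,b,f\}$, with an arbitrary exception.
\end{proof}

\section{\normalsize Path and cycle Ramsey numbers in 3-uniform hypergraphs}

Let $\cC=e_1\ldots e_\ell$ be a red cycle on $v_1,\ldots,v_{2\ell}$, where
$\ell\ge2$. We say that $\cC$ \emph{opens} if $v_iv_{i+1}z$ is red for some $i$
(modulo $2\ell$) and some $z\notin V(\cC)$. After rotating or reflecting the
labels, we may take this edge to be $zv_{2\ell}v_1$. Then
\begin{equation}\label{open}
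(zv_{2\ell}v_1,\ e_1,\ \ldots,\ e_{\ell-1})
\end{equation}
is a red path of length $\ell$ with vertex set $V(\cC)\cup\{z\}$.

\begin{lemma}\label{step}
Let $6\le q\le 2\ell+2$. Suppose that a red cycle $\cC$ of length $\ell$ opens,
and that $W=V(\cH)\setminus V(\cC)$ has $h(q)+1$ vertices. Then $\cH$ contains
a red $\cC^3_{\ell+1}$ or a blue $\cL_q$.
\end{lemma}

\begin{proof}
If $q\equiv3\pmod 4$, we may replace $q$ by $q+1$, because then
$q+1\le2\ell+2$, $h(q+1)=h(q)$ and $\cL_q\subseteq\cL_{q+1}$. So for some
$t\ge0$, either
\[
q\in\{4t+4,\,4t+5\}\ \text{ and }\ |W|=t+2,
\qquad\text{or}\qquad q=4t+6\ \text{ and }\ |W|=t+3 .
\]

Assume that there is no red $\cC^3_{\ell+1}$. With the labels of \eqref{open},
put $u=v_{2\ell}$ and $\{c,d\}=\{v_{2\ell-2},v_{2\ell-1}\}$. The path
\eqref{open} goes from either of $u,z$ to either of $c,d$, and no red edge
closes it to a cycle. Therefore
\begin{equation}\label{blue}
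ucw,\ udw\text{ and }zcw\text{ are blue for every }w\in W\setminus\{z\}.
\end{equation}

Since $q\le2\ell+2$, we have $\ell\ge2t+1$. Let $S_1,\ldots,S_t$ be the bridges
given by Lemma \ref{bridges}, with exceptions $z_1,\ldots,z_t$. If
$\ell\ge2t+2$, then they miss $u$, $c$ and $d$. If $\ell=2t+1$, then $q=4t+4$
and $\{c,d\}=\{v_{4t},v_{4t+1}\}$, so they miss $u$ and one of $c,d$, say $c$.
Thus $u$ and $c$ always lie outside the bridges, and so does $d$ unless
$q=4t+4$.

We now choose distinct vertices $x_0,\ldots,x_t\in W$ with
$z_j\notin\{x_{j-1},x_j\}$ for $1\le j\le t$. We also require them to differ
from $z$, except that $x_t=z$ is allowed when $|W|=t+2$. For $t=0$, take any
$x_0\ne z$. For $t\ge1$, choose them in the order
$x_1,\ldots,x_{t-1},x_0,x_t$:
\begin{itemize}
\item $x_j$, for $0<j<t$, must avoid $z_j$, $z_{j+1}$, $z$ and at most $t-2$
earlier choices;
\item $x_0$ must avoid $z_1$, $z$ and $t-1$ earlier choices;
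\item $x_t$ must avoid $z_t$ and $t$ earlier choices, and also $z$ if
$|W|=t+3$.
\end{itemize}
Each time fewer than $|W|$ vertices are forbidden, so the choice is possible.
Joining $x_{j-1}$ to $x_j$ through $S_j$ for every $j$ gives a blue path $Q$ of
length $2t$ from $x_0$ to $x_t$. (For $t=0$, $Q$ is the single vertex $x_0$.)
It remains to add two or three edges.

\medskip
\noindent\textbf{Case 1.} $q\in\{4t+4,4t+5\}$.

\smallskip
Let $s$ be the only vertex of $W$ outside $Q$. One of $x_t,s$ is $z$, so
$x_tsc$ is blue by \eqref{blue}. Since $x_0\ne z$, the edges $cux_0$ and
$dux_0$ are blue too. If $q=4t+4$, then $(Q,\ x_tsc,\ cux_0)$ is a blue cycle
on $q$ vertices. If $q=4t+5$, then $(dux_0,\ Q,\ x_tsc)$ is a blue path on $q$
vertices.

\medskip
\noindent\textbf{Case 2.} $q=4t+6$.

\smallskip
The vertices of $W$ outside $Q$ are $z$ and one other vertex $s$. By
\eqref{blue}, $(Q,\ x_tzc,\ csu,\ udx_0)$ is a blue cycle on $q$ vertices.
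\end{proof}

We can now prove \eqref{main}, and with it Theorem \ref{OS}.

\begin{theorem}
For all $p\ge q\ge6$,
\[
R(\cL_p,\cL_q)=p+\Big\lfloor\frac{q-2}{4}\Big\rfloor .
\]
\end{theorem}

\begin{proof}
The lower bound was shown in the introduction. For the upper bound we use
induction on $p+q$. Let $h=h(q)$, and suppose that $\cH=\cK^3_{p+h-1}$ has
neither a red $\cL_p$ nor a blue $\cL_q$. Let $2\ell$ be the largest even
number less than $p$.

We first find a red cycle $\cC$ on $2\ell$ vertices. If $p=q=6$, take three
edges through a fixed pair of vertices. Two of them have the same color and
form a $\cC^3_2$, which we may assume to be red since $p=q$. If $p\ge7$, then
$2\ell\ge6$. The induction hypothesis, with the colors exchanged if $2\ell<q$,
gives
\[
R(\cL_{2\ell},\cL_q)=\max\{2\ell,q\}+h(\min\{2\ell,q\})-1\le p+h-1,
\]
so again $\cC$ exists.

The set $W=V(\cH)\setminus V(\cC)$ has $h$ vertices if $p$ is odd, and $h+1$
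vertices if $p$ is even. Moreover $2\ell\ge p-2\ge q-h$, because $h\ge2$. If
$\cC$ did not open, Lemma \ref{pairs} would therefore give a blue $\cL_q$. So
$\cC$ opens. If $p$ is odd, the path \eqref{open} is a red $\cL_p$. If $p$ is
even, then $p=2\ell+2$, and Lemma \ref{step} gives a red $\cL_p$ or a blue
$\cL_q$. In both cases we have a contradiction.
\end{proof}

\end{document}
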